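# Steady compressible Navier–Stokes–Fourier flows for every adiabatic exponent γ > 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady three-dimensional flows with large data, pressure $p\asymp\rho^\gamma+\rho\theta$, viscosity $\asymp(1+\theta)^\alpha$ with $0\le\alpha\le1$, and heat conductivity $\asymp(1+\theta)^m$. For slip walls and $m>1$ we construct weak solutions, satisfying the total energy balance, for every $\gamma>1$. The known results require $\gamma>5/4$ when $\alpha=1$, and at least $\gamma>5/3$ when $\alpha<1$ or the boundary temperature is prescribed. We also enlarge the existence range for variational entropy solutions, for both slip and no-slip walls.

## 1. The problem and the results

### 1.1 Setting

Let $\Omega\subset\mathbb R^3$ be a bounded $C^2$ domain, $f\in L^\infty(\Omega)$ and $M>0$. Consider
$$\operatorname{div}(\rho u)=0,\qquad \operatorname{div}(\rho u\otimes u)+\nabla p=\operatorname{div}S+\rho f,\qquad \operatorname{div}J=\rho f\cdot u,\qquad \int_\Omega\rho=M,$$
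$$S=2\mu(\theta)\mathbb Du+\xi(\theta)\operatorname{div}u\,\mathbb I,\qquad J=(\tfrac12\rho|u|^2+\rho e+p)u-Su-\kappa(\theta)\nabla\theta .$$
Here $\mathbb Du$ is the trace-free symmetric gradient. The coefficients are continuous, and
$$\mu\asymp(1+\theta)^\alpha,\qquad 0\le\xi\lesssim(1+\theta)^\alpha,\qquad \kappa\asymp(1+\theta)^m,\qquad 0\le\alpha\le1 .$$
The functions $p,e,s\in C^1((0,\infty)^2)$ satisfy $\theta\,ds=de+p\,d(1/\rho)$, $p(0+,\theta)=0$, and
$$p_\rho\asymp\theta+\rho^{\gamma-1},\quad |p_\theta|\lesssim\rho,\quad |e_\theta|\lesssim1,\quad 0\le\rho e\lesssim p,\quad |s|\lesssim1+|\log\rho|+|\log\theta|.\tag{1}$$
Both classes of pressure laws in [1] satisfy (1). When the third law of thermodynamics holds for them, they also satisfy
$$|s|\lesssim1+|\log\rho|+\log^+\theta.\tag{T}$$

The velocity obeys either **no-slip**, $u=0$, or **slip**, $u\cdot n=0$ and $(Sn)\times n=0$. For slip we assume that no nonzero field with $\mathbb Dv=0$ is tangent to $\partial\Omega$. This is equivalent to Korn's inequality $\|v\|_{W^{1,r}}\lesssim\|\mathbb Dv\|_r$, $1<r<\infty$, for tangent fields, on which [1] also relies.

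The temperature obeys one of two conditions.

* **Robin:** $-\kappa\partial_n\theta=L(\theta-\theta_0)$, with $L>0$, $\theta_0\in L^1(\partial\Omega)$ and $\operatorname{ess\,inf}\theta_0>0$.
* **Dirichlet:** $\theta=\theta_D$, with $\theta_D\in W^{2,r}(\Omega)$, $r>3$, harmonic and positive on $\overline\Omega$.

Put
$$a=\frac{m+1+\alpha}{2m},\qquad b=\frac{m+1-\alpha}{2m},\qquad \sigma=\frac{S:\nabla u}{\theta}+\frac{\kappa|\nabla\theta|^2}{\theta^2}.$$
We use the solution concepts of [1], which are based on the relations
$$\int(\rho u\otimes u+p\mathbb I-S):\nabla\varphi+\int\rho f\cdot\varphi=0,\tag{2}$$
$$\int\sigma\psi+L\int_{\partial\Omega}\Big(\frac{\theta_0}\theta-1\Big)\psi\le\int\Big(\frac{\kappa\nabla\theta}\theta-\rho su\Big)\cdot\nabla\psi\qquad(\psi\ge0),\tag{3}$$
$$\int J\cdot\nabla\psi+\int\rho f\cdot u\,\psi=L\int_{\partial\Omega}(\theta-\theta_0)\psi,\tag{4}$$
$$\int\sigma\theta_D\le\int\rho f\cdot u+\int\Big(\frac{\kappa\nabla\theta}\theta-\rho su\Big)\cdot\nabla\theta_D .\tag{5}$$
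Test functions belong to $C^1(\overline\Omega)$. The field $\varphi$ is tangent for slip and compactly supported for no-slip. In the Dirichlet case $\psi$ is compactly supported.

A **variational entropy solution** is a triple
$$0\le\rho\in L^{\gamma q},\qquad u\in W^{1,3/(b+1)},\qquad 0<\theta\in W^{1,q}\cap L^{3m}\qquad\text{(some }q>1)$$
with the prescribed mass and traces, such that:

* the continuity equation holds in $\mathbb R^3$, with $\rho$ extended by zero, in the weak and the renormalized sense;
* (2) and (3) hold;
* (4) holds with $\psi=1$ in the Robin case, and (5) holds in the Dirichlet case.

It is a **weak solution** if (4) holds for every admissible $\psi$.

### 1.2 Known results

For general $\alpha$, the best results I know are those of Kreml, Piasecki, Pokorný and Skříšovský [1]. In the Robin case they obtain variational entropy solutions for $m>\max\{\frac{1+\alpha}3,\frac{1-\alpha}2\}$ and
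$$\gamma>\max\Big\{\frac{3m}{2m-1+\alpha},\ 1+\frac{2(m+1-\alpha)}{3m(1+\alpha)},\ \frac{3m+1+\alpha}{3m-1+\alpha}\Big\}\ge\frac32 .$$
They obtain weak solutions for $m>1$ and
$$\gamma>\gamma_w:=\frac{5m-1+\alpha}{3(m-1+\alpha)}=1+\frac{2b}{3(1-b)}\ge\frac53 .$$
In the Dirichlet case, extending [5], they need at least $\gamma>\gamma_w$ for either kind of solution.

More is known for $\alpha=1$ with the Robin condition, by work of Novotný and Pokorný [2] and of Jesslé, Novotný and Pokorný [3]; see [4, Theorems 1 and 2]. Variational entropy solutions exist for $\gamma>1$ and $m>\max\{\frac23,\frac2{3(\gamma-1)}\}$. Among these, the slip solutions are weak if $\gamma>5/4$ and $m>1$. The no-slip solutions are weak if $\gamma>4/3$ and $m>\max\{1,\frac{2\gamma}{3(3\gamma-4)}\}$.

Guo and Pokorný [6] treat no-slip walls and the hard-sphere pressure, formally $\gamma=\infty$, for which the density is bounded.

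### 1.3 New results

We retain the following hypotheses of [1].

**(A)** We have $m>\max\{\frac{1+\alpha}3,\frac{1-\alpha}2\}$, that is, $a<2$ and $b<\frac32$. In the Dirichlet case, (T) holds and $m>1-\alpha$, that is, $b<1$. If $m\le\frac12$, which can occur only in the Robin case with $\alpha<\frac12$, then $\gamma>\frac{3m}{2m-1+\alpha}$.

**Theorem 1 (slip).** *Assume (A), and let $\gamma>1$ be arbitrary.*

1. *If $m>1$, there is a weak solution.*
2. *If (T) holds, there is a variational entropy solution.*
3. *In the Robin case without (T), there is a variational entropy solution provided $\gamma>\frac{3m+1+\alpha}{7m-1-\alpha}$. This is automatic if $m\ge\frac{1+\alpha}2$ or $\gamma\ge\frac32$.*

**Theorem 2 (no-slip).** *Assume (A) and $\gamma>1$. There is a variational entropy solution in each of the following cases.*

* *(a) Robin, (T), and $m\ge\max\{\frac{1+\alpha}2,1-\alpha\}$, with no further condition on $\gamma$.*
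* *(b) Robin, (T), and $\gamma>\max\{\frac3{3-b},\frac{4+3\alpha}{3+3\alpha}\}$.*
* *(b′) Robin and $\gamma>\frac6{5-2b}$.*
* *(c) Dirichlet, $m\ge\frac{1+\alpha}2$, and $\gamma>\max\{\frac b{1-b},\frac1{2-a}\}$.*
* *(d) Dirichlet and $\gamma>1+\frac{b\max\{2b,a\}}{3(1-b)}$.*

*If $m>1$, then (4) holds for all $\psi\in C_c^1(\Omega)$, so the solution is weak in the Dirichlet case. In the Robin case it is weak if $m>1$ and $\gamma>\gamma_w$.*

These theorems contain all parameter ranges of both theorems of [1], because $\frac{6}{5-2b}\le\frac3{3-2b}=\frac{3m}{2m-1+\alpha}$, and $\max\{2b,a\}<2$ in (d). The bound in (c) tends to $1$ as $m\to\infty$.

Under (T) and for $m>\frac12$, Theorem 1 gives, for every $\gamma>1$, the same thresholds on $m$ that [6] obtains for bounded densities. It covers all laws $\mu\asymp\kappa\asymp(1+\theta)^\alpha$ with $\frac12<\alpha\le1$. For these laws, none of the results in §1.2 covers any $\gamma\le5/3$.

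The no-slip result is less complete than the slip result. For no-slip, Robin data and $\alpha=1$, I do not improve the range in [4] for the energy balance up to the boundary, and without (T) I do not recover its range $\gamma\le3/2$.

**Method.** Testing (2) with singular radial fields goes back to [7, 8]. Using this test to control the kinetic energy is due to [9]; see [3] for slip walls. The boundary weights in §5.2 follow [10]. The effective flux method is due to Lions and Feireisl (see [11]), and (5) comes from [13, 5].

There are three new steps.

* We average the radial fields against capacitary measures of level sets. This needs only $S\in L^q$ for some $q>1$.
* A nonlinear Korn inequality bounds the capacity of the set where $|u|$ is large.
* We prove compactness of the density by truncating at a level that depends on the velocity. This places no restriction on $\gamma$, even if $\xi=0$.

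## 2. Tools and approximate solutions

We use four standard facts. The first follows from Egorov's theorem; for the others see [11].

**(P)** If $v_j\rightharpoonup v$ in $L^1$, $z_j\to z$ a.e., and $v_jz_j$ is equi-integrable, then $v_jz_j\rightharpoonup vz$ in $L^1$.

**(DC)** Let $v_j\rightharpoonup v$ in $L^q$ and $z_j\rightharpoonup z$ in $L^r$, with $1/q+1/r<1$. If $\operatorname{curl}z_j=0$ and $\operatorname{div}v_j$ is precompact in some $W^{-1,\ell}$, $\ell>1$, then $v_j\cdot z_j\rightharpoonup v\cdot z$.

**(N)** Let $A$ be a bounded Lipschitz domain and $1<q<\infty$. If $|P|\le P_0$ on half of $A$, then $\|P\|_{L^q(A)}\lesssim P_0+\|\nabla P\|_{W^{-1,q}(A)}$. This is the dual form of the Bogovskii estimate.

**(R)** Let $z\in L^\infty(\mathbb R^3)$, let $u\in W^{1,r}(\mathbb R^3)$ have compact support, and let $\operatorname{div}(zu)=h\in L^1$. The mollifications of $z$ satisfy $\operatorname{div}(z_\varepsilon u)\to h$ in $L^1$. Consequently, for $F\in C^1(\mathbb R)$ and $\Psi\in C_c^1(\mathbb R^3)$,
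$$\operatorname{div}(F(z)u)+(zF'(z)-F(z))\operatorname{div}u=F'(z)h,\qquad \int h\Psi(u)=-\int zu\cdot\nabla(\Psi(u)).$$

Fix $\Gamma=2\gamma+6$ and $B=\gamma+m+4$. For $0<\delta<1$, the *$\delta$-problem* has the same entropy $s$, while $p,e,\kappa$ are replaced by
$$P=p+\delta\rho^\Gamma,\qquad e_\delta=e+\frac{\delta\rho^{\Gamma-1}}{\Gamma-1},\qquad \kappa_\delta=\tilde\kappa_\delta+\delta\theta^B.$$
Here $\tilde\kappa_\delta$ is smooth and $|\tilde\kappa_\delta/\kappa-1|\le\delta/2$. We also replace $\theta_0$ by $C^1$ functions with the same lower bound that converge to it in $L^1(\partial\Omega)$.

**Proposition 3.** *The $\delta$-problem has a weak solution with $P\in L^{3/2}$ and $u,\theta^{B/2},\log\theta\in H^1$. In the Robin case, for $0<\beta<\min\{m,1\}$ and uniformly in $\delta$,*
$$\int(1+\theta)^\beta\sigma\lesssim1+\int_{\partial\Omega}\theta+\int\rho^2(1+\log^2\rho)|u|^2.\tag{6}$$

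The proof is in §7. In §§3–5, $(\rho,u,\theta)$ is this solution, and all constants are independent of $\delta$.

## 3. The velocity and the temperature

Set
$$k=2b-1,\quad w=(1+\theta)^{m/2},\quad g=\sigma^{1/2},\quad D=1+\int\sigma,\quad I=\int\rho|u|,\quad E=P+\rho|u|^2.$$
The constitutive assumptions give
$$|\mathbb Du|\lesssim w^kg,\qquad |S|\lesssim w^{2a-1}g,\qquad |\nabla w|+|\nabla\log\theta|\lesssim g.\tag{7}$$

In the Robin case, (3) and (4) with $\psi=1$ give
$$D+\int_{\partial\Omega}\theta^{-1}\lesssim1,\qquad \Lambda:=1+\int_{\partial\Omega}\theta\lesssim1+I.\tag{8}$$
In the Dirichlet case, $\kappa_\delta\nabla\theta/\theta$ is the gradient of a function of $\theta$. Since $\theta_D$ is harmonic, its contribution to (5) is a bounded boundary integral. Hence
$$D\lesssim1+\int\rho(1+|s|)|u|,\qquad\text{and we set }\Lambda:=D^{1/m}.\tag{9}$$

In both cases $D\lesssim\Lambda^m$, and $w\lesssim\Lambda^{m/2}$ on half of $\partial\Omega$. Poincaré's inequality gives $\|w\|_{H^1}\lesssim\Lambda^{m/2}$. Define
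$$U=\Lambda^{(1-\alpha)/2}D^{1/2},\qquad \Sigma=\Lambda^{(1+\alpha)/2}D^{1/2},\qquad Y=\Lambda+\Sigma+U^2.$$
By (7) and the inequalities of Hölder, Korn and Sobolev,
$$\|\theta\|_{3m}\lesssim\Lambda,\qquad \|u\|_{3/b}+\|\nabla u\|_{3/(b+1)}\lesssim U,\qquad \|S\|_{3/(a+1)}\lesssim\Sigma.\tag{10}$$
In the Dirichlet case $U=D^b$, $\Sigma=D^a$ and $\Lambda=D^{a+b-1}$. Thus
$$Y\lesssim\Lambda\quad\text{(Robin)},\qquad Y\lesssim D^{\max\{2b,a\}}\quad\text{(Dirichlet)}.\tag{11}$$

**Lemma 4 (nonlinear Korn inequality).** *Let $k\ge0$ and $1\le z\in H^1(\Omega)$. Let $v\in H^1(\Omega)^3$ be tangent to $\partial\Omega$, and put $H=(z^{2k+2}+|v|^2)^{1/(2k+2)}$. Then*
$$\|H^{-k}\nabla v\|_2+\|\nabla H\|_2\lesssim\|z^{-k}\mathbb Dv\|_2+\|\nabla z\|_2+\|H\|_2.$$
*The last term can be omitted if $v\in H_0^1$.*

*Proof.* For tangent fields $v,\tilde v\in H^1$, polarization of the identity in [12, Theorem 3.1.1.1] gives
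$$\Big|\int(\operatorname{div}v\operatorname{div}\tilde v-\partial_iv_j\,\partial_j\tilde v_i)\Big|\lesssim\int_{\partial\Omega}|v||\tilde v|.$$
Take $\tilde v=\Phi v$ with $\Phi=H^{-2k}$. This is a Lipschitz function of $(v,z)$. Write $G=(\partial_jv_i)=\ell\mathbb I+A+\mathbb Dv$, with $A$ antisymmetric. The integrand equals
$$\Phi(6\ell^2+|A|^2-|\mathbb Dv|^2)+\nabla\Phi\cdot(3\ell v-Gv).$$
With $\lambda=k/(k+1)<1$, we have
$$\nabla\Phi=-2\lambda\Phi H^{-2k-2}\big(G^Tv+(k+1)z^{2k+1}\nabla z\big),$$
$$G^Tv\cdot(3\ell v-Gv)=2\ell^2|v|^2+\ell\,v\cdot(\mathbb Dv)v+|Av|^2-|(\mathbb Dv)v|^2.$$
Since $|Av|^2\le\frac12|A|^2|v|^2$ and $|v|\le H^{k+1}$, the integrand is at least
$$\Phi\big[(6-4\lambda)\ell^2+(1-\lambda)|A|^2-|\mathbb Dv|^2-2|\ell||\mathbb Dv|\big]-C\Phi^{1/2}|\nabla v||\nabla z|.$$
Also $|\nabla H|\le|\nabla z|+H^{-k}|\nabla v|$ and $\Phi|v|^2\le H^2$. Young's inequality now gives
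$$\|H^{-k}\nabla v\|_2^2+\|\nabla H\|_2^2\lesssim\|z^{-k}\mathbb Dv\|_2^2+\|\nabla z\|_2^2+\int_{\partial\Omega}H^2.$$
The boundary term is absent if $v\in H_0^1$. Otherwise use $\int_{\partial\Omega}H^2\le\varepsilon\|\nabla H\|_2^2+C_\varepsilon\|H\|_2^2$. ∎

**Corollary 5.** *There is a function $V\ge1$ with $\|V\|_{H^1}\lesssim1$ and $|u|\lesssim UV^{2b}$. For no-slip it can be chosen so that*
$$|u|\lesssim UV+D^bV^{2b}.\tag{12}$$

*Proof.* For slip, apply Lemma 4 to $v=u/U$ and $z=1+w/\Lambda^{m/2}$, and take $V=H$. The right side is bounded by (7) and (10), since $3/b>2$.

For no-slip, apply it to $v=u$ and $z=w$. Then $V_0=|u|H^{-k}$ has norm $\lesssim D^{1/2}$ in $H_0^1$. From $H^k\lesssim w^k+|u|^{k/(k+1)}$ we get $|u|\lesssim V_0w^k+V_0^{k+1}$. Let $\bar w\lesssim\Lambda^{m/2}$ be the mean of $w$. Then $V=1+D^{-1/2}(V_0+|w-\bar w|)$ satisfies (12). Finally, $D^b\lesssim U$. ∎

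## 4. The capacity estimate

For $0<\eta<1$ and a bounded function $\nu\ge0$ on $\Omega$, put
$$W_\nu(x)=\int|x-y|^{\eta-1}\nu(y)\,dy.$$

**Lemma 6.** *There is a tangent field $\varphi\in C^1(\overline\Omega)$ such that*
$$|\varphi|\le C\|\nu\|_1,\qquad |\nabla\varphi|\le CW_\nu,\qquad \nabla\varphi+\nabla\varphi^T\ge(C^{-1}W_\nu-C\|\nu\|_1)\mathbb I,$$
*where $C$ depends only on $\Omega$ and $\eta$.*

*Proof.* Let $K(z)=|z|^{\eta-1}z$. Its gradient is symmetric, with eigenvalues between $\eta|z|^{\eta-1}$ and $|z|^{\eta-1}$.

Cover $\partial\Omega$ by finitely many balls $B_i$ such that a $C^2$ diffeomorphism $\Psi$ flattens the boundary in $3B_i$. Take the balls so small that $\nabla\Psi$ differs from a fixed rotation by at most a small multiple of $\eta$. For $y\in B_i\cap\Omega$, using the first such $i$, put
$$\varphi_y(x)=\chi_i(x)(\nabla\Psi(x))^{-1}\big[K(\Psi(x)-\Psi(y))+K(\Psi(x)-\Psi(y)^*)\big].$$
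Here $*$ is reflection in the flat boundary, and the cutoff $\chi_i\in C_c^\infty(3B_i)$ equals $1$ on $2B_i$. The field is tangent by symmetry.

The remaining points $y$ lie in a compact subset of $\Omega$. For them put $\varphi_y=\chi K(\cdot-y)$, with a cutoff $\chi\in C_c^\infty(\Omega)$ equal to $1$ near that subset.

Terms in $\nabla\varphi_y$ in which $K$ is not differentiated are bounded. Moreover, $|\Psi(x)-\Psi(y)^*|\ge|\Psi(x)-\Psi(y)|\asymp|x-y|$. So $\varphi_y$ satisfies the three inequalities for the unit mass at $y$. Take $\varphi=\int\varphi_y\nu(y)\,dy$. ∎

Let $A\subset\Omega$ and $X\ge\Sigma+\int_AE$. We say that $X$ **controls** $A$ if, for all $\eta$ and $\nu$,
$$\int_AEW_\nu\le C_\eta\Big(X\|\nu\|_1+\int_\Omega|S|W_\nu\Big).\tag{13}$$

From now on, $\eta>0$ is arbitrarily small and may change from line to line. Constants may depend on it. Put
$$\varkappa_0=\min\{2,4-2a\}>0.$$

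**Proposition 7.** *Suppose that $X$ controls $A$ and that $Z\ge1$ satisfies $\Lambda+D+\|\rho\|_\gamma\lesssim Z$. Let $0<\varkappa<\varkappa_0$ and $t\ge1$.*

*(i) If $\|V\|_{H^1}\lesssim1$ and $0<\varepsilon\le1$, there is a set $G$ with $|G|\lesssim\varepsilon^2$ such that*
$$\int_{(A\cap\{V>t\})\setminus G}E\lesssim\varepsilon^{-\eta}(Xt^{-2}+\Sigma t^{-\varkappa}).$$

*(ii) For the function $V$ of Corollary 5,*
$$\int_{A\cap\{V>t\}}\rho|u|^2\lesssim(Zt)^\eta(Xt^{-2}+\Sigma t^{-\varkappa}).$$

*(iii) Let $A$ be a Lipschitz domain. There is $\vartheta\in(0,1)$, independent of $\eta$, such that for some $q=q(\eta)>1$,*
$$\|E\|_{L^q(A)}\lesssim\Lambda+\Sigma+Z^\eta U^{2\vartheta}X^{1-\vartheta}.$$

*Proof.* (i) Let $F=A\cap\{V>t\}$. Let $W$ minimize
$$\int_{\mathbb R^3}|\nabla W|^2+\varepsilon^{-2}\int_F(1-W)^2$$
over $\dot H^1(\mathbb R^3)$. A truncated extension of $V/t$ shows that the minimum is $\lesssim t^{-2}$. We have $0\le W\le1$ and
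$$-\Delta W=\nu:=\varepsilon^{-2}1_F(1-W).$$
The minimum equals $\int\nu W+\int\nu(1-W)$, so $\|\nu\|_1\lesssim t^{-2}$. The set $G=F\cap\{W<\frac12\}$ has measure $\lesssim\varepsilon^2$.

In the formula $W=(4\pi|\cdot|)^{-1}*\nu$, the region $|x-y|<\varepsilon/2$ contributes at most $1/8$, because $\nu\le\varepsilon^{-2}$. The rest is at most $C\varepsilon^{-\eta}W_\nu$. Hence $W_\nu\gtrsim\varepsilon^\eta$ on $F\setminus G$.

On the other hand, $W_\nu\lesssim W\le1$ in $\Omega$. The weak-type bound for Newtonian potentials gives $|\{W>\lambda\}|\lesssim(\|\nu\|_1/\lambda)^3$. Therefore $\|W_\nu\|_{L^r(\Omega)}\lesssim t^{-6/r}$ for every $r>3$. Take $r=6/\varkappa$. Then $r'<3/(a+1)$, so (10) gives $\int|S|W_\nu\lesssim\Sigma t^{-\varkappa}$. Now use (13).

(ii) Take $\varepsilon=(Zt)^{-4\gamma'}$, where $\gamma'=\gamma/(\gamma-1)$. Since $4b<6$ and $U\lesssim Z$,
$$\int_{G\cap\{V\le2t\}}\rho|u|^2\lesssim U^2t^6\|\rho\|_\gamma\,\varepsilon^{2/\gamma'}\lesssim t^{-2}.$$
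Together with (i), this proves the bound on $A\cap\{t<V\le2t\}$. Sum over dyadic multiples of $t$.

(iii) Let $\tau=\varkappa_0/4$, so that $2b\tau<\varkappa_0$. By (ii),
$$\int_A\rho|u|^{2+\tau}\lesssim U^\tau\int_A\rho|u|^2V^{2b\tau}\lesssim Z^\eta U^\tau X.$$
Put $\vartheta=\tau/(2+\tau)$ and $1/q=1-\vartheta+\vartheta/\ell$. For $\ell>1$ close to $1$, interpolation with the fixed mass gives $\|\rho\|_\ell\lesssim Z^\eta$. Hence
$$\|\rho|u|^2\|_{L^q(A)}\le\Big(\int_A\rho|u|^{2+\tau}\Big)^{1-\vartheta}\|\rho\|_\ell^\vartheta\lesssim Z^\eta U^{2\vartheta}X^{1-\vartheta}.$$
On half of $A$ we have $\rho\lesssim1$ and $\theta\lesssim\Lambda$, hence $P\lesssim\Lambda$. Apply (N) to (2), using $L^1\subset W^{-1,q}$ for $q<3/2$. ∎

## 5. Uniform bounds

In each case we will define a finite quantity $N\gtrsim1+\int P$ and put $Z=N+\Lambda+D$. We will prove
$$N\lesssim Z^\eta(\Lambda+D)^C,\qquad \|\rho u\|_{q_1}\lesssim Z^C,\qquad I\lesssim\begin{cases}Z^\eta\Lambda^{\vartheta_1}&\text{(Robin)},\\ Z^\eta D^{\vartheta_1}&\text{(Dirichlet)},\end{cases}\tag{14}$$
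with $C$, $q_1>1$ and $\vartheta_1<1$ independent of $\eta$.

**These bounds imply $Z\lesssim1$.** In the Robin case, (8) gives $\Lambda+D\lesssim Z^\eta$. In the Dirichlet case, (T) gives
$$\rho(1+|s|)\lesssim1+\rho(1+\log^+\rho+\log^+\theta).\tag{15}$$
The last bracket has norm $\lesssim Z^\eta$ in every $L^r$ with $r<\infty$. By interpolation, $\|\rho u\|_q\lesssim Z^\eta(1+I)$ for $q$ close to $1$. So (9) gives $D\lesssim D^b+Z^\eta D^{\vartheta_1}$, and again $\Lambda+D\lesssim Z^\eta$. In both cases $Z\lesssim Z^\eta$, which proves the claim.

### 5.1 Slip

Let $N=\Sigma+\int E$. The tensor $\rho u\otimes u+P\mathbb I$ is nonnegative, and its trace is comparable to $E$. Testing (2) with the field of Lemma 6 therefore shows that $N$ controls $\Omega$.

Proposition 7(iii) and Young's inequality give $N\lesssim Z^\eta Y$. Moreover,
$$I\le(MN)^{1/2},\qquad \|\rho u\|_{2\gamma/(\gamma+1)}\lesssim N.$$
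Now (14) follows from (11), since $\max\{2b,a\}<2$ in the Dirichlet case.

### 5.2 No-slip

Let $d\in C^2(\overline\Omega)$ be positive in $\Omega$ and equal to the distance from $\partial\Omega$ near the boundary. Put $u_n=u\cdot\nabla d$.

Fix $c\in(0,\frac12)$, close to $\frac12$ in cases (a) and (c), and close to $0$ otherwise. Then
$$\int|S|d^{-c}\lesssim\Sigma.\tag{16}$$
For small $c$ this follows from (10). In cases (a) and (c) we have $2(2a-1)\le4$. There (16) follows from (7), Cauchy–Schwarz, and the uniform trace embedding of $H^1(\Omega)$ into $L^4(\{d=t\})$ for small $t$. Define
$$N=\Sigma+\int(P+\rho u_n^2)d^{-c}+\int\rho|u|^2d^{1-c}.$$

**Step 1: the normal momentum.** Test (2) with $((d+\iota)^{1-c}-\iota^{1-c})\nabla d$. This field vanishes on $\partial\Omega$ and is admissible by density. Letting $\iota\downarrow0$ and using (16), we obtain $N\lesssim\Sigma+\int Ed^{1-c}<\infty$.

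Near the boundary the term $Pd^{1-c}$ can be absorbed. Writing $A_h=\{d>h\}$, we get for a small fixed $h_0$
$$N\lesssim\Sigma+\int_{A_{h_0}}E+\int_{d\le h_0}\rho|u|^2d^{1-c}.\tag{17}$$

**Step 2: control of $A_h$.** Multiply the field of Lemma 6 by $\chi(d/h)$, where $\chi=0$ on $[0,\frac12]$ and $\chi=1$ on $[1,\infty)$. The error terms in (2) are bounded by $C\|\nu\|_1$ times
$$1+\int_{d>h/2}E+\frac1h\int_{h/2<d<h}(P+\rho|u_n||u|+|S|)\lesssim Nh^{c-3/2}.$$
For the mixed term we used Cauchy–Schwarz, with the factors $(Nh^c)^{1/2}$ and $(Nh^{c-1})^{1/2}$. Thus $CNh^{c-3/2}$ controls $A_h$, uniformly for $h\le h_0$.

**Step 3: the boundary layers.** Fix a small $\varpi>0$ with $2\varpi<\frac12-c$. For $h=2^{-j}h_0$, $j\ge1$, let $L_h=\{h<d\le2h\}$ and $t_h=Rh^{-1/4-\varpi}$, where $R\ge1$. Proposition 7(ii) gives
$$h^{1-c}\int_{L_h\cap\{V>t_h\}}\rho|u|^2\lesssim Z^\eta(NR^{-1}h^\varpi+\Sigma h^{1/2}).$$
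These bounds are summable. With $R=CZ^\eta$ and $C$ large, the sum of the first terms is absorbed in (17).

By (12), the sets $L_h\cap\{V\le t_h\}$ contribute in total at most
$$CR^6\Big(U^2+D^{2b}\int\rho d^{-y}\Big),\qquad y=(b+c-1+6\varpi)_+.$$
Put $\omega=\gamma-1+c$. For $0\le z<\omega/\gamma$, split the next integral at $d=h$. Use the mass where $d>h$, and Hölder's inequality with $\int\rho^\gamma d^{-c}\lesssim N$ where $d\le h$. With $h=N^{-1/\omega}$ this gives
$$\int\rho d^{-z}\lesssim h^{-z}\big(1+(Nh^\omega)^{1/\gamma}\big)\lesssim N^{z/\omega}.\tag{18}$$

We can arrange $y<\omega/\gamma$. In cases (a) and (c), this is because $b-\frac12\le\frac12<1-\frac1{2\gamma}$. In the other cases $\gamma>\frac3{3-b}$, so $b-1<\frac b3<1-\frac1\gamma$.

Estimating the integral over $A_{h_0}$ in (17) by Proposition 7(iii), we conclude that
$$N\lesssim Z^\eta(Y+D^{2b}N^{y/\omega}),\qquad\text{hence}\qquad N\lesssim Z^\eta\big(Y+D^{2b/(1-y/\omega)}\big).\tag{19}$$
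In particular, $N\lesssim Z^\eta\Lambda$ in the Robin case.

**Step 4: cases (a) and (c).** For $c$ close to $\frac12$ we have $1-c<\omega/\gamma$. By Cauchy–Schwarz and (18),
$$I\le N^{1/2}\Big(\int\rho d^{c-1}\Big)^{1/2}\lesssim N^{\gamma/(2\omega)}.$$
In the factorization
$$\rho|u|=(\rho|u|^2d^{1-c})^{1/2}(\rho^\gamma d^{-c})^{1/(2\gamma)}d^{(c-1+c/\gamma)/2},$$
the last factor belongs to $L^\ell$ for some $\ell>2\gamma'$. So $\|\rho u\|_{q_1}\lesssim N$ for some $q_1>1$.

As $c\uparrow\frac12$, the exponent $\gamma/(2\omega)$ tends to $\gamma/(2\gamma-1)<1$. This proves (14) in case (a). In case (c), the exponent of $D$ obtained from (19) tends to
$$\max\Big\{\frac{a\gamma}{2\gamma-1},\frac{b\gamma}{\gamma-b}\Big\},$$
which is less than $1$ by hypothesis.

**Step 5: cases (b), (b′) and (d).** Since $\gamma>\frac3{3-b}$, (10) gives the bound on $\|\rho u\|_{q_1}$. By (12) and interpolation with the mass,
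$$I\lesssim U\|\rho\|_{6/5}+D^b\|\rho\|_{3/(3-b)}\lesssim UN^{\frac1{6(\gamma-1)}}+D^bN^{\frac b{3(\gamma-1)}}.$$
In the Robin case the exponents of $\Lambda$ are $\frac{1-\alpha}2+\frac1{6(\gamma-1)}$ and $\frac b{3(\gamma-1)}$. Both are less than $1$ under the inequality in (b), which the inequality in (b′) implies.

In case (d) we have $y=0$, and the exponent of $D$ is $b+\frac{b\max\{2b,a\}}{3(\gamma-1)}<1$. This completes the proof of (14).

### 5.3 The fluxes

We now know that $Z\lesssim1$. Let $O=\Omega$ for slip, and let $O$ be any $A_h$ for no-slip. For some $q>1$,
$$\|w\|_{H^1}+\|\log\theta\|_{H^1}+\|\rho u\|_q+\|P\|_q\lesssim1,\qquad \|E\|_{L^q(O)}\le C_O.\tag{20}$$
Only the global bound on $P$ for no-slip needs comment. The domains $A_h$ are uniformly Lipschitz, so Proposition 7(iii) gives $\|P\|_{L^q(A_h)}\lesssim h^{-3/2}$. Interpolate this with $\int_{L_h}P\lesssim h^c$, decrease $q$, and sum over the layers.

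By (20) and Proposition 7(i) with $\varepsilon=t^{-q'}$, every $V$ bounded in $H^1$ satisfies
$$\int_{O\cap\{V>t\}}E\lesssim t^{-\varkappa}\qquad(t\ge1,\ \varkappa<\varkappa_0).\tag{21}$$
Also $\delta^{1/2}\theta^{B/2}$ is bounded in $H^1$, so
$$\|\kappa_\delta^{1/2}\|_6+\|\kappa_\delta^{1/2}\nabla\log\theta\|_2\lesssim1.\tag{22}$$

**The flux $\rho su$ is equi-integrable in $\Omega$.** Under (T) this follows from (15) and (20). Without (T) we must also treat $\rho|u||\log\theta|$. In case (b′), use $\frac1\gamma+\frac b3+\frac16<1$.

For slip, let $F=\{|\log\theta|>t\}$. Then $|F|\lesssim t^{-6}$, and (21) gives
$$\int_F\rho|u|\lesssim\int_FE^{\frac{\gamma+1}{2\gamma}}\lesssim t^{-\frac{\varkappa(\gamma+1)+6(\gamma-1)}{2\gamma}}.$$
For $\varkappa$ close to $\varkappa_0$, the decay exponent exceeds $1$ if $\gamma>\frac{a+1}{4-a}$. This is the condition in Theorem 1(3).

**If $m>1$, then $J$ is equi-integrable in $O$.** Now $a+b<2$ and $b<1$, so $\varkappa_0>2b$. Since $|u|\lesssim V^{2b}$, (20) and (21) show that $E|u|$ is equi-integrable. By (10) and (22), $Su$ and $\kappa_\delta\nabla\theta$ are bounded in $L^r$ with $\frac1r=\frac23+\frac1{3m}<1$.

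If also $\gamma>\gamma_w$, the same holds in all of $\Omega$ for no-slip. Indeed, for $q$ slightly larger than $\frac3{3-b}$ we have $q<\min\{\frac32,\frac3{a+1}\}$ and $\frac1{\gamma q}+\frac{2b}3\le\frac1q$. Then (N) gives $\|P\|_q\lesssim1+\|P\|_q^{1/\gamma}$. So $E$ is bounded in $L^q(\Omega)$, and $\frac1q+\frac b3<1$.

**The temperature is bounded in $W^{1,q}(\Omega)$ for some $q>1$.** For $m>\frac12$ this follows from $|\nabla\theta|\lesssim(1+\theta)^{1-m/2}g$ and (10).

Let $m\le\frac12$. By (A), $m>\frac25$, $1<b<\frac32$, and $\frac1\gamma+\frac1\ell<\frac12$ for $\frac1\ell=\frac{2b}3-\frac12$. Put $D_\beta=1+\int(1+\theta)^\beta\sigma$. By (6), $D_\beta\lesssim1+\|u\|_\ell^2$.

The derivation of (10), with $(m+\beta,\alpha+\beta)$ in place of $(m,\alpha)$, gives $\|u\|_{3/\tilde b}\lesssim D_\beta^{\tilde b}$, where $\tilde b=bm/(m+\beta)$. Interpolating with $\|u\|_{3/b}\lesssim1$, we get for $\beta$ close to $m$
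$$D_\beta\lesssim D_\beta^{\tilde b(3-2b)/(b-\tilde b)}.$$
As $\beta\uparrow m$, the exponent tends to $3-2b<1$. So $D_\beta\lesssim1$ for some $\beta$ with $m+\beta>\frac12$. The argument for $m>\frac12$ now applies with $m+\beta$ in place of $m$.

## 6. The limit $\delta\to0$

Restore the index $\delta$ and pass to a subsequence. Then $\rho_\delta\rightharpoonup\rho$ in $L^\gamma$. The velocities and temperatures converge weakly in their Sobolev spaces and a.e., with $0<\theta<\infty$. By (P), the terms $\rho_\delta u_\delta$, $\rho_\delta u_\delta\otimes u_\delta$ and $S_\delta$ have the expected weak limits, the second one in $O$. Also $\delta\rho_\delta^\Gamma\to0$ in measure, hence in $L^1$ by (20).

It remains to prove that $\rho_\delta$ converges strongly. A bar denotes the average with respect to the Young measure of $\rho_\delta$ at $x$. Variances and covariances refer to this measure, and $p$ stands for $p(\cdot,\theta(x))$. Put $\mu_*=\frac43\mu(\theta)+\xi(\theta)$.

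### 6.1 The effective flux and the variance of the pressure

Let $\beta$ be bounded and continuous, and put
$$B_\delta=\nabla^2\Delta^{-1}\big[1_\Omega(\beta(\rho_\delta)-\overline\beta)\big].$$
These symmetric matrices have curl-free rows and tend weakly to zero in every $L^r$, $1<r<\infty$. By (DC), each of
$$(\rho_\delta u_\delta\otimes u_\delta+P_\delta\mathbb I-S_\delta):B_\delta,\qquad B_\delta\rho_\delta u_\delta,\qquad (\nabla u_\delta-\operatorname{div}u_\delta\,\mathbb I):B_\delta,\qquad |B_\delta|^2-(\operatorname{tr}B_\delta)^2$$
tends weakly to zero in $L^1(O)$.

By (P) and the second limit, $(\rho_\delta u_\delta\otimes u_\delta):B_\delta\rightharpoonup0$. The first limit then gives $S_\delta:B_\delta\rightharpoonup\operatorname{Cov}(p,\beta)$. The third limit and (P) give
$$\beta(\rho_\delta)\operatorname{div}u_\delta\rightharpoonup\overline\beta\operatorname{div}u+\operatorname{Cov}(p,\beta)/\mu_*.\tag{23}$$
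Since the sets $O$ exhaust $\Omega$, this identifies the weak limit in all of $\Omega$.

Let $g_*^2\in L^1(\Omega)$ be the density of the absolutely continuous part of the weak-* limit of the measures $g_\delta^2\,dx$. Apply (P) and Cauchy–Schwarz to $(1+\theta_\delta)^{-(1+\alpha)/2}S_\delta:B_\delta$ on a ball. Use (7) and the fourth limit, and then shrink the ball. This gives
$$|\operatorname{Cov}(p,\beta)|\lesssim(1+\theta)^{(1+\alpha)/2}g_*\operatorname{Var}(\beta)^{1/2}\quad\text{a.e.},$$
with a constant independent of $\beta$.

Apply this to the countable family $\beta=\min\{p(\cdot,t),j\}$, with $t>0$ rational and $j\in\mathbb N$. By continuity it holds also for $t=\theta(x)$. For that choice $\operatorname{Cov}(p,\beta)\ge\operatorname{Var}(\beta)$. Letting $j\to\infty$, we obtain
$$\operatorname{Var}(p)\lesssim(1+\theta)^{1+\alpha}g_*^2.\tag{24}$$

### 6.2 Renormalization

Choose a smooth concave $T$ with $T(z)=z$ on $[0,1]$, $T''<0$ on $(1,3)$, and $T$ constant on $[3,\infty)$. Put
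$$T_\lambda(z)=\lambda T(z/\lambda),\qquad \beta_\lambda=T_\lambda-zT_\lambda'=\lambda\partial_\lambda T_\lambda.$$
Then $0\le\beta_\lambda\le T_\lambda$ and $0\le\beta_\lambda'\le C$, with $\beta_\lambda'>0$ exactly on $(\lambda,3\lambda)$. The renormalized equation for $\rho_\delta$ and (23) give, in $\mathbb R^3$,
$$\operatorname{div}(\overline{T_\lambda}u)=\overline{\beta_\lambda}\operatorname{div}u+Q_\lambda,\qquad Q_\lambda=1_\Omega\operatorname{Cov}(p,\beta_\lambda)/\mu_*\ge0.\tag{25}$$

For densities at least $1$ we have $p_\rho\gtrsim1+\theta$. Thus, for $\lambda\ge1$,
$$Q_\lambda\lesssim\frac{\operatorname{Var}(p)}{(1+\theta)\mu_*}\lesssim g_*^2.$$
Dominated convergence, first in the Young measure and then in $x$, gives $Q_\lambda\to0$ in $L^1$ as $\lambda\to\infty$. Also $\overline{T_\lambda}\to\rho$ and $\overline{\beta_\lambda}\to0$ a.e.

Apply (R) to (25), with $F'$ compactly supported. The product $F'(\overline{T_\lambda})\overline{\beta_\lambda}$ is uniformly bounded, so we may let $\lambda\to\infty$:
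$$\operatorname{div}(F(\rho)u)+(\rho F'(\rho)-F(\rho))\operatorname{div}u=0.$$
This is the renormalized continuity equation.

### 6.3 A truncation that depends on the velocity

Let $z_\lambda=T_\lambda(\rho)-\overline{T_\lambda}\ge0$. Subtracting (25) from the equation for $T_\lambda(\rho)$ gives
$$\operatorname{div}(z_\lambda u)-\lambda\partial_\lambda z_\lambda\operatorname{div}u+Q_\lambda=0.\tag{26}$$
We have $z_\lambda\lesssim\lambda$, and $z_\lambda\to0$ a.e. as $\lambda\to\infty$. By (1), $|\rho_1-\rho_2|\le1+C|p(\rho_1)-p(\rho_2)|/(1+\theta)$. Hence (24) gives
$$\sup_\lambda z_\lambda\lesssim1+w^{-k}g_*.\tag{27}$$

Write $\langle u\rangle=(1+|u|^2)^{1/2}$. Apply Lemma 4 to $(u_\delta,w_\delta)$ and note that $H^k\lesssim w_\delta^k\langle u_\delta\rangle$. Together with (7), (P) and weak lower semicontinuity, this gives
$$|\mathbb Du|+|\nabla u|/\langle u\rangle\le w^k\tilde g\qquad\text{for some }\tilde g\in L^2(\Omega).\tag{28}$$

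Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By (R) we may test (26) with
$$\psi=\chi(\zeta)\,(1-\chi(R\lambda)),\qquad \zeta=\lambda\langle u\rangle^3/R.$$
Integrate the result against $d\lambda/\lambda$, and integrate by parts in $\lambda$:
$$\iint Q_\lambda\psi\,\frac{d\lambda}\lambda\,dx=\iint z_\lambda\,(u\cdot\nabla\psi-\lambda\partial_\lambda\psi\operatorname{div}u)\,\frac{d\lambda}\lambda\,dx.$$
The derivative of $1-\chi(R\lambda)$ contributes $O(1/R)$, since $z_\lambda\lesssim\lambda$. For the other factor, the power $3$ produces a cancellation:
$$\big(u\cdot\nabla-(\operatorname{div}u)\lambda\partial_\lambda\big)\chi(\zeta)=\zeta\chi'(\zeta)\,\frac{3u\cdot(\mathbb Du)u-\operatorname{div}u}{\langle u\rangle^2}.$$
By (28), its contribution is at most
$$C\int w^k\tilde g\,\sup_{\lambda\ge R\langle u\rangle^{-3}}z_\lambda\,dx.$$
As $R\to\infty$ the integrand tends to zero a.e. By (27) it is dominated by $C(w^k+g_*)\tilde g$, which is integrable because $k<2$ and $w\in L^6$.

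Fatou's lemma gives $Q_\lambda(x)=0$ for a.e. $(x,\lambda)$. If the support of the Young measure at $x$ contained points $\rho_1<\rho_2$, then $Q_\lambda(x)$ would be positive for $\rho_2/3<\lambda<\rho_2$. So the Young measure is a Dirac mass a.e., and $\rho_\delta\to\rho$ in $L^1$.

### 6.4 Conclusion

By §5.3 and Vitali's theorem, we can now identify the limits of the pressure and of $\rho su$. By (22) and (P), the same holds for $\kappa_\delta\nabla\log\theta_\delta$.

The entropy production is the sum of the squares of
$$(2\mu/\theta_\delta)^{1/2}\mathbb Du_\delta,\qquad (\xi/\theta_\delta)^{1/2}\operatorname{div}u_\delta,\qquad \kappa_\delta^{1/2}\nabla\log\theta_\delta.$$
By (P), these converge weakly in $L^2$ to the corresponding expressions for $(u,\theta)$. The traces of $\theta_\delta$ converge in $L^1(\partial\Omega)$, by the $W^{1,q}$ bound.

We obtain (2) and, in the Robin case, (4) with $\psi=1$. Lower semicontinuity and Fatou's lemma give (3) and (5). If $m>1$, we can pass to the limit in (4) wherever $J$ is equi-integrable, as described in §5.3. This proves Theorems 1 and 2, given Proposition 3. ∎

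## 7. Proof of Proposition 3

The scheme is a variant of that in [2]. In this section constants may depend on $\delta$, except in (6).

**Step 1: the scheme.** Let $X_j$ be increasing finite-dimensional spaces of $C^1(\overline\Omega)$ fields. Their union is chosen dense in $H_0^1$ for no-slip, and in the tangent $H^1$ fields for slip. Let $S_\varepsilon$ be the stress with viscosities evaluated at $\min\{\theta,1/\varepsilon\}$. Put
$$\rho_0=M/|\Omega|,\qquad G=e_\delta+P/\rho-\theta s,\qquad \mathcal Q=\varepsilon G_\rho|\nabla\rho|^2+\varepsilon(G(\rho,\theta)-G(\rho_0,\theta))(\rho-\rho_0).$$
Since $G_\rho=P_\rho/\rho>0$, we have $\mathcal Q\ge0$. For $\tau\in[0,1]$ and $u\in X_j$, consider
$$\varepsilon(\rho-\rho_0-\Delta\rho)+\operatorname{div}(\rho u)=0,\qquad \partial_n\rho=0,\tag{29}$$
$$\int S_\varepsilon:\nabla\varphi=\tau\int\Big(\tfrac12\rho u\otimes u:\nabla\varphi-\tfrac12\rho(u\cdot\nabla u)\cdot\varphi+P\operatorname{div}\varphi+\rho f\cdot\varphi\Big)\quad(\varphi\in X_j),\tag{30}$$
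$$-\operatorname{div}(\kappa_\delta\nabla\theta)=S_\varepsilon:\nabla u+\tau\mathcal Q-\tau\theta\operatorname{div}(\rho su),\tag{31}$$
with the boundary condition for $\theta$.

We define a map on pairs $(v,\log\tilde\theta)\in X_j\times C^1(\overline\Omega)$. First solve (29) with velocity $v$. The solution is unique, has mass $M$, and lies in every $W^{2,r}$, $r<\infty$ (see [2]). It is positive on $\overline\Omega$ by the strong maximum principle.

Next solve the linear problem (30) for $u$, with the viscosities and the right side evaluated at $(\rho,v,\tilde\theta)$. Let $F\in C(\overline\Omega)$ be the right side of (31) at $(\rho,\tilde\theta)$, with $u$ in its first term and $v$ in its last. Finally solve
$$-\operatorname{div}(\kappa_\delta(\theta)\nabla\theta)+(F^-/\tilde\theta)\theta=F^+$$
with the boundary condition. This is a monotone semilinear problem for $\int_0^\theta\kappa_\delta$. Its unique solution is in $W^{2,r}$ for some $r>3$. By the maximum principle it is positive on $\overline\Omega$, uniformly for bounded data.

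The resulting map $(\tau,v,\log\tilde\theta)\mapsto(u,\log\theta)$ is continuous and compact, and it is constant at $\tau=0$. Its fixed points solve (29)–(31).

**Step 2: estimates for fixed points.** Gibbs' relation gives
$$\theta\operatorname{div}(\rho su)=\operatorname{div}(\rho e_\delta u)+P\operatorname{div}u-G\operatorname{div}(\rho u).$$
So (29) and (31) imply
$$\int(\kappa_\delta\nabla\theta-\tau\rho e_\delta u)\cdot\nabla\psi-\int_{\partial\Omega}\psi\kappa_\delta\partial_n\theta+\tau\mathcal E(\psi)=\int\psi(S_\varepsilon:\nabla u-\tau P\operatorname{div}u),\tag{32}$$
where
$$\mathcal E(\psi)=\varepsilon\int\big(G\nabla\rho\cdot\nabla\psi+\psi G_\theta\nabla\theta\cdot\nabla\rho+\psi G(\rho_0,\theta)(\rho-\rho_0)\big).$$
Dividing (31) by $\theta$, and forming $\sigma$ with $S_\varepsilon$, gives the exact entropy equation
$$\operatorname{div}(\tau\rho su-\kappa_\delta\nabla\log\theta)=\sigma+\tau\mathcal Q/\theta.\tag{33}$$

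Put $D_*=1+\int(\sigma+\tau\mathcal Q/\theta)$ and $K=1+\|\rho\|_\Gamma$. We have $G_\theta=p_\theta/\rho-s$ and $G_\rho\gtrsim\theta/\rho+\rho^{\Gamma-2}$. Treating $\rho\le1$ and $\rho>1$ separately, we get
$$\theta G_\theta^2/G_\rho\lesssim\kappa_\delta/\theta^2,\qquad \theta G^2/G_\rho\lesssim1+\theta\rho^\Gamma+\theta^4.$$
Consequently,
$$\tau|\mathcal E(1)|\lesssim\varepsilon^{1/2}D_*+\varepsilon KD_*^{1/2},\qquad \tau|\mathcal E(\psi)|\lesssim\varepsilon^{1/2}\|\psi\|_{C^1}\Big(D_*+\int(\theta\rho^\Gamma+\theta^4+\rho^2)\Big).\tag{34}$$
The first bound uses $\int(\rho-\rho_0)=0$ and Poincaré's inequality for $G(\rho_0,\theta)$.

Testing (30) with $u$ and (29) with $\rho^{\Gamma-1}$ gives
$$\|u\|_{H^1}^2+\tau\varepsilon\|\rho^{\Gamma/2}\|_{H^1}^2\lesssim\tau(K^2+\|p\|_2^2)\lesssim\tau K^{2\gamma}(1+\|\theta\|_4)^2.\tag{35}$$
Also, for $\psi=1$ the right side of (32) equals $\tau\int\rho f\cdot u$.

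In the Robin case, integrating (33) gives $D_*+\int_{\partial\Omega}\theta^{-1}\lesssim1$. Hence $\|u\|_3\lesssim\|\mathbb Du\|_{3/2}\lesssim\|\theta\|_3^{1/2}$. Then (32) gives
$$\|\theta\|_{3B}\lesssim1+\int_{\partial\Omega}\theta\lesssim K(1+\|\theta\|_3^{1/2}).$$

In the Dirichlet case, combine (32) for $\psi=1$ with (33) tested by $\theta_D$. The boundary fluxes cancel; at $\tau=1$ this gives (5) up to the error $\mathcal E(1)$. For small $\varepsilon$, (34) and (35) yield
$$\|\theta\|_{3B}^B\lesssim D_*\lesssim K^2+\int\rho(1+|s|)|u|\lesssim K^{\gamma+2}(1+\|\theta\|_4)^2.$$

In both cases, for $\tau>0$,
$$\|\theta\|_{3B}\lesssim K^2,\qquad \|u\|_{H^1}\lesssim K^{\gamma+2},\qquad D_*\lesssim K^{\gamma+6},\qquad \varepsilon\|\rho^{\Gamma/2}\|_{H^1}^2\lesssim K^{2\gamma+4}.\tag{36}$$
Since $\Gamma>2\gamma+4$, the number $K$ is bounded independently of $j$ and $\tau$.

For fixed $j$, it follows that $u$, $\rho$ and $1/\rho$ are bounded in $C^1$. The right side of (31) is then $O(1+\theta^2+|\nabla\theta|)$. Elliptic regularity bounds $\int_0^\theta\kappa_\delta$ first in $H^2$ and then in $C^1$.

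By (33), the function $z=\int_1^\theta\kappa_\delta(t)\,dt/t$ satisfies $-\Delta z\ge-\tau\operatorname{div}(\rho su)$. Here $\rho su$ is bounded in $L^6$ and $z$ is bounded in $L^2$. On the boundary, either $z$ is bounded or $\partial_nz\ge-L$. Stampacchia's estimate bounds $z$ from below, so $\log\theta$ is bounded in $C^1$. The Leray–Schauder theorem now gives a solution at $\tau=1$.

**Step 3: three further inequalities.** Testing (29) with $\log\rho$ and with $\rho$ gives
$$\int\rho\operatorname{div}u\le0,\qquad \varepsilon\|\nabla\rho\|_2^2\lesssim1+\int\rho^2|\operatorname{div}u|.\tag{37}$$
In the Robin case, test (33) with $\psi=(1+\theta)^\beta$. The conductive term is at most $\beta\int\psi\sigma$ and is absorbed. Since $\beta<m$, the convective term satisfies
$$\rho|s||u||\nabla\psi|\lesssim(\psi\sigma)^{1/2}\rho(1+|\log\rho|)|u|.$$
Young's inequality gives (6), with a constant independent of $j,\varepsilon,\delta$.

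**Step 4: $j\to\infty$.** Along a subsequence, $u$ converges weakly in $H^1$, the density converges in $L^r$ for $r<3\Gamma$, and the temperature converges in $L^r$ for $r<3B$. In particular, $P$ converges in $L^2$.

Thus (30) holds in the limit for all admissible $H^1$ fields. Testing with the velocities shows that $\int S_\varepsilon:\nabla u$ converges. The viscosities are bounded above and below, so $u$ converges strongly in $H^1$.

We can therefore pass to the limit in (32) and add (30) with $\varphi=\psi u$. This gives (4), with an error bounded by (34) and (36). The inequalities (3), (6), (36) and (37) persist. So does (5), with its error.

**Step 5: $\varepsilon\to0$.** By (N), (30) and (36),
$$K^\Gamma\lesssim1+\|P\|_{3/2}\lesssim K^2+\|\rho|u|^2\|_{3/2}+\|\rho u\cdot\nabla u\|_{6/5}+\|S_\varepsilon\|_{3/2}\lesssim K^{2\gamma+5}.$$
So $K$ and $\|P\|_{3/2}$ are bounded independently of $\varepsilon$. The errors (34) tend to zero, and $\varepsilon\nabla\rho\to0$ in $L^2$.

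By (29), $\operatorname{div}(\rho u)\to0$ in $(H^1)^*$ and $u\operatorname{div}(\rho u)\to0$ in $(W^{1,4})^*$. Hence the convective terms in (30) converge to the usual one, and the proof of (23) applies with $P$ in place of $p$.

The limit has $\rho\in L^\Gamma$ and $u\in H^1$. By the DiPerna–Lions lemma [11], it is a renormalized solution of the continuity equation, and $\int\rho\operatorname{div}u=0$. Take $\beta(z)=\min\{z,\lambda\}$ in (23), let $\lambda\to\infty$, and use (37). This gives
$$\int\operatorname{Cov}(P,\mathrm{id})/\mu_*\le0.$$
Since $P$ is strictly increasing in the density, the densities converge strongly.

The bounds on $P$ in $L^{3/2}$ and on $u,\theta^{B/2},\log\theta$ in $H^1$ make the energy and entropy fluxes equi-integrable, and also the integrands on the right of (6). Passing to the limit as in §6.4 proves the proposition. ∎

## References

1. O. Kreml, T. Piasecki, M. Pokorný, E. Skříšovský, *Steady compressible Navier–Stokes–Fourier system with general temperature dependent viscosities I: density estimates based on Bogovskii operator*, arXiv:2501.14501.
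2. A. Novotný, M. Pokorný, *Steady compressible Navier–Stokes–Fourier system for monoatomic gas and its generalizations*, J. Differential Equations 251 (2011); *Weak and variational solutions to steady equations for compressible heat conducting fluids*, SIAM J. Math. Anal. 43 (2011).
3. D. Jesslé, A. Novotný, M. Pokorný, *Steady Navier–Stokes–Fourier system with slip boundary conditions*, Math. Models Methods Appl. Sci. 24 (2014).
4. P. B. Mucha, M. Pokorný, E. Zatorska, *Existence of stationary weak solutions for the heat conducting flows*, arXiv:1511.06521.
5. M. Pokorný, *Steady compressible Navier–Stokes–Fourier equations with Dirichlet boundary condition for the temperature*, J. Math. Fluid Mech. 24 (2022).
6. Z. Guo, M. Pokorný, *Steady compressible Navier–Stokes–Fourier system with general temperature dependent viscosities and hard sphere pressure law*, arXiv:2606.04809.
7. P. I. Plotnikov, J. Sokołowski, *Stationary solutions of Navier–Stokes equations for diatomic gases*, Russian Math. Surveys 62 (2007).
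8. J. Frehse, M. Steinhauer, W. Weigant, *The Dirichlet problem for steady viscous compressible flow in three dimensions*, J. Math. Pures Appl. 97 (2012).
9. S. Jiang, C. Zhou, *Existence of weak solutions to the three-dimensional steady compressible Navier–Stokes equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire 28 (2011).
10. P. I. Plotnikov, W. Weigant, *Steady 3D viscous compressible flows with adiabatic exponent $\gamma\in(1,\infty)$*, J. Math. Pures Appl. 104 (2015).
11. E. Feireisl, A. Novotný, *Singular Limits in Thermodynamics of Viscous Fluids*, 2nd ed., Birkhäuser, 2017.
12. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
13. N. Chaudhuri, E. Feireisl, *Navier–Stokes–Fourier system with Dirichlet boundary conditions*, arXiv:2106.05315.
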